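\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\usp}{\mathfrak{sp}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Yh}{\widehat{Y}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Ising Lie algebras and barren plateaus]{The Ising Lie algebra of a graph:\\ controllability and barren plateaus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lie algebra generated by the uniform transverse field and the Ising coupling of a connected graph is considered. It is the dynamical Lie algebra of the quantum approximate optimization algorithm for MaxCut. For every such graph with at least seven vertices, except paths and cycles, it is shown to act on the subspace generated by the initial state as a full unitary, symplectic or orthogonal algebra. The dimension of this subspace is superpolynomial if the degrees are bounded, and exponential if the chains of vertices of degree two are bounded as well. In particular, the deep algorithm has a barren plateau on all connected regular graphs of a fixed degree at least three. We also prove that, once a uniform longitudinal field is added, the controls are universal if and only if their commutant is trivial.
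\end{abstract}

\maketitle

{\small MSC:\ 17B81;\ 81Q93;\ 81P68.}

{\small {\bf Keywords}: Ising model; Dynamical Lie algebra; QAOA; Barren plateaus; Global control.}

\section{Introduction}

The two terms of the transverse field Ising Hamiltonian on a graph with $n$ vertices generate a Lie algebra $\g$ (see Definition \ref{def:g}), which is small for three classical families of graphs. For the cycle, it is the algebra on which Onsager based his solution of the planar Ising model \cite{Ons}. Its generators obey the Dolan--Grady relations \cite{DG,Dav} and its dimension is $3n-1$ \cite{ASYZ,DI}. For the path, it is $\uu(n)$ \cite{Kazi}. For the complete graph, its dimension is of order $n^3$, and its simple ideals have recently been found \cite{ASYZ,AYZ}.\vspace{1mm}

The same algebra governs the quantum approximate optimization algorithm (QAOA) for MaxCut \cite{FGG}. For deep circuits, its structure decides whether the variance of the loss function is exponentially small \cite{Lar,Rag,Fon}, a situation known as a barren plateau \cite{McC}. The larger algebra generated by the individual vertex and edge terms is known for all graphs \cite{Kazi,KWKB}. For $\g$ itself, Kazi et al.\ \cite{Kazi} found symmetries that do not come from the graph, and conjectured that for most graphs the components are of either polynomial or exponential size. To our knowledge, the strongest result is due to Mao, Yuan, Allcock and Zhang \cite{MYAZ}. They prove that the two algebras coincide for generic edge weights, for almost all unweighted graphs and for several explicit families, and they deduce barren plateaus. Their method separates the vertices by parities of degrees. It does not start on a regular graph, and the two algebras cannot coincide if the graph has a non-trivial automorphism. Regular graphs and periodic lattices were therefore left open.\vspace{1mm}

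A related question concerns global control, where a uniform longitudinal field is also available. Hu et al.\ \cite{Hu} conjectured that such a system is universal as soon as the automorphisms of the graph are broken. Gargiulo et al.\ \cite{GMGZ} gave counterexamples, in all of which a non-scalar operator commutes with the controls. They raised the problem of a criterion valid for all graphs, and pointed to the general test of \cite{ZS}, which involves the symmetries of the adjoint representation.\vspace{1mm}

In this note, the action of $\g$ on the subspace $W$ generated by the initial state of the algorithm is determined, with no assumption on the symmetries of the graph. For $n\geq 7$ and apart from paths and cycles, this action is the full unitary, symplectic or orthogonal algebra of $W$ (Theorem \ref{th1}). The same argument shows that a non-trivial commutant is the only obstruction to universality under global control (Theorem \ref{th2}). Then $\dim W$ is bounded from below. It is superpolynomial for all connected graphs of bounded degree (Proposition \ref{prop:all}), and exponential for those without long chains of vertices of degree two (Theorem \ref{th3}). It follows that paths and cycles are the only connected graphs of bounded degree for which $\dim\g$ is polynomial, and that barren plateaus occur on all connected regular graphs of a fixed degree $d\geq3$ (Theorem \ref{th4}).

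Three known ideas are used. The absence of signs in the commutators of the Ising model was observed by Cao \cite{Cao} in the study of operator growth, following Bouch \cite{Bou}. The recognition of classical Lie algebras from elements of small rank goes back to Kostant \cite{Kos}. The product \eqref{eq:star} is an analog for graphs of the product that appears in the Lie algebra of classical mechanics \cite{MR,MM}.

\section{The Ising Lie algebra and its vacuum module}
In this section, the algebra $\g$ and the module $W$ are first defined. Then, we show that no cancellation occurs when a nested commutator acts on the vacuum. This yields elements of $\g_\CC$ that fill all, or almost all, of the graph with particles.

\subsection{The Ising Lie algebra}
Throughout, $G=(V,E)$ is a connected simple graph with $n\geq2$ vertices. The Pauli matrices at the vertex $v$ are denoted $X_v,Z_v$. For $a\subset V$, we write $X^a=\prod_{v\in a}X_v$ and $Z^a=\prod_{v\in a}Z_v$.

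\begin{defn}\label{def:g}
The Ising Lie algebra $\g$ of $G$ is the real Lie algebra generated by $iA$ and $iB$, where
\begin{equation}
A=\sum_{v\in V}X_v\ ,\qquad B=\sum_{\{v,w\}\in E}Z_vZ_w\ .
\end{equation}
Its complexification is denoted $\g_\CC$.
\end{defn}

Let $\Omega=|+\rangle^{\otimes n}$ be the vacuum. The vectors $|b\rangle=Z^b\Omega$, $b\subset V$, form an orthonormal basis. We call the vertices in $b$ \emph{particles} and the others \emph{holes}. One has
\begin{equation}
A|b\rangle=(n-2|b|)\,|b\rangle\ ,\qquad B=P+H+P^\dagger\ ,
\end{equation}
where $P$ creates two particles on an edge and $H$ lets one particle hop to an adjacent hole. Both matrices have non-negative entries. Since $G$ is connected, any two sets of the same size are related by a sequence of hops.

For $O\in\g_\CC$, let $O_k$ be the part of $O$ that raises the number of particles by $k$. It is an eigencomponent of $O$ for $\ad A$, so $O_k\in\g_\CC$. In particular $P,H,P^\dagger\in\g_\CC$.

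\begin{defn}
The vacuum module $W$ is the smallest subspace that contains $\Omega$ and is invariant under $A$ and $B$. We denote by $D$ its dimension, by $W^{(k)}$ its part with $k$ particles, and by $\kk\subset\uu(W)$ the restriction of $\g$ to $W$.
\end{defn}

\begin{lem}\label{lem:W}
The module $W$ is irreducible, and it is the sum of the $W^{(k)}$ for $k$ even, $0\leq k\leq n$. Each of these spaces contains a non-zero vector with non-negative coordinates.
\end{lem}
\begin{proof}
An invariant subspace of $W$ has an invariant orthogonal complement. The eigenvalue $n$ of $A$ is simple, so $\Omega$ lies in one of the two, which is then $W$. The operator $B$ preserves the parity of $|b|$. Every set $b$ of even size is a sum of edges modulo two, so $|b\rangle$ occurs in some $B^j\Omega$. It remains to project this vector on an eigenspace of $A$.
\end{proof}

\begin{lem}\label{lem:form}
Let $G$ be bipartite with parts $V_1,V_2$, and let $n$ be even. Then $\kk$ preserves a non-degenerate bilinear form on $W$, which is symmetric if $|V_1|$ is even and skew if $|V_1|$ is odd.
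\end{lem}
\begin{proof}
In the eigenbasis of the $Z_v$, the matrices $A,B$ are real symmetric. The real matrix $J=Z^VX^{V_1}$ anticommutes with both, and $J^t=(-1)^{|V_1|}J$. So $(x,y)=x^tJy$ is invariant and has the stated symmetry. By Lemma \ref{lem:W}, $|V\rangle=J\Omega$ lies in $W$, and $(|V\rangle,\Omega)=1$. The form is thus non-zero on $W$, hence non-degenerate by irreducibility.
\end{proof}

\subsection{Commutators without cancellation}
With $\triangle$ the symmetric difference, one has
\begin{equation}\label{eq:moves}
[A,X^aZ^b]=2\sum_{v\in b}X^{a\triangle\{v\}}Z^b\ ,\qquad
[X^aZ^b,B]=2\sum_{e\in E,\ |e\cap a|=1}X^aZ^{b\triangle e}\ .
\end{equation}
Each term on the right defines a \emph{move} on the pair $(a,b)$. A pair is called \emph{reachable} if it is obtained by moves from a pair $(\emptyset,e)$ with $e\in E$.

\begin{prop}\label{prop:sign}
Let $(a,b)$ be reachable. There is a nested commutator $O$ of $A$ and $B$ such that all coordinates of $O\Omega$ are non-negative, and the coordinate of $|b\rangle$ is positive.
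\end{prop}
\begin{proof}
Suppose that $\ell$ moves lead to $(a,b)$, and apply to $B$ the corresponding $\ell$ commutators \eqref{eq:moves}. The result is a combination of strings $X^{a'}Z^{b'}$ with non-negative coefficients, in which $X^aZ^b$ occurs. Every move changes $|a'\cap b'|$ by one. So all these strings satisfy
$X^{a'}Z^{b'}\Omega=(-1)^{|a'\cap b'|}|b'\rangle=(-1)^\ell|b'\rangle$. For $\ell$ odd, reverse the order of the last bracket.
\end{proof}

\begin{prop}\label{prop:reach}
Suppose that $G$ is neither a path nor a cycle. There is a reachable pair $(a,b)$ with
\begin{itemize}
\item[(i)] $|b|=n-1$, if $n$ is odd;
\item[(ii)] $|b|=n-2$, if $n$ is even;
\item[(iii)] $|b|=n$, if $n$ is even and $G$ is non-bipartite or bipartite with two odd parts.
\end{itemize}
\end{prop}
\begin{proof}
Give the label $1$ to the vertices of $a$ and the label $0$ to the others. The first move changes the label of a particle freely. Combined with the second move, it allows two operations. A hole can hop to an adjacent particle, and its label is then reversed. Two adjacent holes with different labels can be replaced by particles.

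The graph has a vertex $v$ of degree at least three. Suppose that there are at least three holes. By hops, place a particle at $v$ and holes at three neighbours of $v$. Two of these holes have the same label. Let one of them hop to $v$. They are now adjacent with different labels, and can be filled. Repeating this, one gets (i) and (ii).

For (iii), two holes remain. Let $G$ be bipartite with odd parts $V_1,V_2$. The number $|a\setminus b|+|b\cap V_1|$ is initially odd, and both moves preserve its parity. Make the two holes adjacent. Then $|b\cap V_1|=|V_1|-1$ is even, so exactly one hole has label $1$, and the holes can be filled.

Let $G$ be non-bipartite. A shortest odd cycle has no chord, so it misses a vertex of $G$. Place one hole on this cycle and the other outside. A turn around the cycle reverses the label of the first hole only. Fix a sequence of hops that makes the holes adjacent. Either with or without the preliminary turn, their final labels differ.
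\end{proof}

\section{The action on the vacuum module}
In this section, two criteria for an irreducible Lie algebra to be classical are given. They are applied to the elements found above, first for $\g$ and then in the presence of a longitudinal field. The symbols $\su(W)$, $\usp(W)$, $\so(W)$ denote compact real forms.

\subsection{Two criteria}
In this subsection, $W$ is any Hilbert space of finite dimension $D$, $\kk\subset\uu(W)$ is an irreducible Lie algebra, $\h=\kk_\CC$, and $\Omega$ is a unit vector. The centre of $\kk$ consists of scalars, so the connected group with Lie algebra $\kk$ is compact.

We need the classification of transitive actions on spheres \cite{MS,Bor}, in the following form (see also \cite{AD}). \emph{A compact connected subgroup of $U(D)$, $D\geq2$, that is transitive on the unit sphere is $SU(D)$ or $U(D)$, or is conjugate to $Sp(D/2)$ or $Sp(D/2)\cdot U(1)$.}

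\begin{lem}\label{lem:one}
If $\h$ contains $|u\rangle\langle\Omega|$ for a unit vector $u\perp\Omega$, then $[\kk,\kk]$ is $\su(W)$, or $\usp(W)$ for some skew form.
\end{lem}
\begin{proof}
The commutator of this element with its adjoint gives $h=|\Omega\rangle\langle\Omega|-|u\rangle\langle u|\in\h$. Let $\h=\bigoplus_j\h_j$ be the decomposition under $\ad h$. The subalgebra $\h_{\geq0}$ preserves the line $\CC\Omega$, so $W=U(\h_{<0})\Omega$ by the Poincar\'e--Birkhoff--Witt theorem. The kernel of $h$ is therefore $\h_{-1}\Omega$, and $\Omega^\perp=\h_{<0}\Omega$. For $T\in\h_{<0}$, the element $T-T^\dagger\in\kk$ sends $\Omega$ to $T\Omega$. Also, $ih\in\kk$ sends $\Omega$ to $i\Omega$. Hence the compact orbit of $\Omega$ is open in the unit sphere, and the group is transitive.
\end{proof}

The symplectic case will be excluded by the following identity.

\begin{lem}\label{lem:sp}
Suppose that $[\kk,\kk]=\usp(W)$. Let $iA\in\kk$, and suppose that the largest eigenvalue of $A$ is simple, with eigenvector $\Omega$. Then the smallest eigenvalue is simple. If $u$ is a unit eigenvector for it, then for $iT_1,\dots,iT_k\in\kk$ one has
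\begin{equation}\label{eq:sp}
\langle\Omega|T_1^\circ\cdots T_k^\circ|\Omega\rangle=(-1)^k\langle u|T_k^\circ\cdots T_1^\circ|u\rangle\ ,\qquad T^\circ=T-\tfrac1D\tr T\ .
\end{equation}
\end{lem}
\begin{proof}
The operators $A^\circ,T_j^\circ$ are skew for the symplectic form $\omega$. So $\omega$ pairs the eigenspaces of $A^\circ$ with opposite eigenvalues. It follows that $\langle\Omega|x\rangle=\omega(u,x)/\omega(u,\Omega)$ and $\langle u|x\rangle=\omega(x,\Omega)/\omega(u,\Omega)$. Now move the $T_j^\circ$ from one argument of $\omega$ to the other.
\end{proof}

For the second criterion, let $W$ carry a conjugation $x\mapsto\bar x$ and a symmetric form such that $\langle x|y\rangle=(\bar x,y)$. We identify $\so(W)_\CC$ with $\Lambda^2W$ by
\begin{equation}
(x\wedge y)z=(y,z)x-(x,z)y\ ,\qquad\text{so that}\qquad [T,x\wedge y]=Tx\wedge y+x\wedge Ty\ .
\end{equation}
If $\kk\subset\so(W)$, then $\h$ is stable under $x\wedge y\mapsto\bar x\wedge\bar y$. In the next lemma, orthogonality refers to the bilinear form.

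\begin{lem}\label{lem:two}
Suppose that $\kk\subset\so(W)$ and $(\Omega,\Omega)=0$. Let
$M=\{x\in\{\Omega,\Ob\}^\perp\,|\,\Omega\wedge x\in\h\}$. If $\dim M\geq2$ and $D\geq9$, then $\kk=\so(W)$.
\end{lem}
\begin{proof}
For $x,y,z\in M$, the algebra $\h$ contains
\begin{align*}
T_{x,y}&=[\Ob\wedge\bar y,\Omega\wedge x]=x\wedge\bar y+(x,\bar y)\,\Omega\wedge\Ob\ ,\\
[T_{x,y},\Omega\wedge z]&=\Omega\wedge\big((x,\bar y)z+(\bar y,z)x-(x,z)\bar y\big)\ .
\end{align*}

Firstly, suppose that $(x,z)\neq0$ for some $x,z\in M$. The second formula gives $\overline M=M$. For a real unit vector $x\in M$, one gets $T_{x,x}=\Omega\wedge\Ob\in\h$. Under this element, $\h$ decomposes as $(\Omega\wedge M)\oplus\h_0\oplus(\Ob\wedge M)$, where $\h_0$ preserves $\CC\Omega$, $\CC\Ob$ and $M$. So $\CC\Omega\oplus M\oplus\CC\Ob$ is invariant, hence equal to $W$. The elements already found then span $\Lambda^2W$.

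Secondly, suppose that $M$ is totally isotropic, of dimension $r\geq2$. We derive a contradiction. The spaces $F=\CC\Omega\oplus\overline M$ and $\overline F$ are isotropic and dual to each other. Put $W'=(F\oplus\overline F)^\perp$. The elements $\Omega\wedge x$ and $\Ob\wedge\bar y$ generate a copy of $\mathfrak{sl}(F)$ in $\h$, which acts by zero on $W'$. Under this subalgebra, $\h$ is the sum of its isotypic parts in
\[
\Lambda^2W=(F\wedge\overline F)\oplus\Lambda^2W'\oplus\Lambda^2F\oplus\Lambda^2\overline F\oplus(F\wedge W')\oplus(\overline F\wedge W')\ .
\]
The isotypic component of type $F$ is $F\wedge W'$, together with $\Lambda^2\overline F$ if $r=2$. One has $\h\cap(F\wedge W')=0$, because $F\wedge w\subset\h$ with $w\in W'$ implies $w\in M\cap W'=0$. So the part of $\h$ of type $F$ is zero if $r\geq3$, and is at most one copy of $F$ if $r=2$. Its projection on $F\wedge W'$ is $F\wedge w$ for some $w\in W'$, with $w=0$ if $r\geq3$. The conjugate statement holds for the type $\overline F$.

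The part of $\h$ of trivial type normalizes these two parts, so it preserves $\CC w$ and $\CC\bar w$. The remaining parts vanish on $W'$. Hence $F+\overline F+\CC w+\CC\bar w$ is invariant, and equal to $W$. For $r=2,3$, this gives $D\leq8$. So $r\geq4$ and $W=F\oplus\overline F$. Then $\Lambda^2F$ is an irreducible isotypic component. It is not contained in $\h$, since $M\cap\overline M=0$. Therefore $\h$ meets neither $\Lambda^2F$ nor $\Lambda^2\overline F$, and it preserves $F$. This contradicts irreducibility.
\end{proof}

\subsection{The classification}
We return to the vacuum module of a graph.

\begin{thm}\label{th1}
Let $G$ be a connected graph with $n\geq7$ vertices which is neither a path nor a cycle.
\begin{itemize}
\item[(i)] If $G$ is non-bipartite or $n$ is odd, then $\kk\supset\su(W)$.
\item[(ii)] If $G$ is bipartite with two odd parts, then $\kk=\usp(W)$.
\item[(iii)] If $G$ is bipartite with two even parts, then $\kk=\so(W)$.
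\end{itemize}
\end{thm}
\begin{proof}
In cases (i) and (ii), let $m$ be the even number among $n-1,n$. Propositions \ref{prop:sign} and \ref{prop:reach} give $O\in\g_\CC$ with $O_m\Omega\neq0$. The operator $O_m$ kills every state with two or more particles. Its restriction to $W$ is thus $|O_m\Omega\rangle\langle\Omega|$, and Lemma \ref{lem:one} applies. Together with Lemma \ref{lem:form}, this proves (ii). For (i), we suppose that $[\kk,\kk]=\usp(W)$ and use Lemma \ref{lem:sp}.

Let $n$ be even, so that $G$ is non-bipartite and $u=|V\rangle$. In both states $\Omega$ and $u$, the expectation of a polynomial in the $Z_v$ is its average over $\{\pm1\}^V$. By \eqref{eq:sp} for $k=1$, one has $B^\circ=B$ on $W$. Then \eqref{eq:sp} says that the average of $B^k$ vanishes for all odd $k$. But this average counts the sequences of $k$ edges with zero sum modulo two. It is positive when $k$ is the length of an odd cycle, a contradiction.

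Let $n$ be odd. Then $W^{(n-1)}=\CC u$, and $u$ can be taken non-negative. Label the states with one hole by the position of the hole. Let $\Gamma$ be the adjacency matrix of $G$ and $d_v$ the degree of $v$. On these states,
\begin{equation}
H=\Gamma\ ,\qquad PP^\dagger=|E|+\Gamma^2-2\operatorname{diag}(d_v)\ .
\end{equation}
Indeed, $PP^\dagger$ keeps a hole at $v$ in $|E|-d_v$ ways, and moves it to $w\neq v$ once for each common neighbour of $v$ and $w$. Both operators preserve $\CC u$. A non-negative eigenvector of $\Gamma$ has no zero coordinate, so $G$ is regular, of degree $d$ say, and $\Gamma u=du$. By \eqref{eq:sp} for $k=1,2$, the variance of $B$ is the same in the states $\Omega$ and $u$. These variances are $\|P\Omega\|^2=|E|$ and $\|P^\dagger u\|^2=|E|+d^2-2d$. So $d=2$ and $G$ is a cycle, a contradiction.

In case (iii), one has $n\geq8$. The matrix $J$ of Lemma \ref{lem:form} is an involution that preserves $W$. We define $\bar x=Jx^*$, where $x^*$ is the complex conjugate of $x$. Then $\langle x|y\rangle=(\bar x,y)$ and $\Ob=|V\rangle$, and the form pairs $W^{(k)}$ with $W^{(n-k)}$.

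Propositions \ref{prop:sign} and \ref{prop:reach} give a nested commutator $O$ such that $y=O_{n-2}\Omega$ is non-zero and non-negative. The elements of $\Lambda^2W$ that raise the number of particles by $n-2$ are those of $\Ob\wedge W^{(n-2)}$. So the restriction of $O_{n-2}$ is $y\wedge\Ob$. Its commutator with $H$ gives $Hy\wedge\Ob\in\kk_\CC$, and $Hy\neq0$ by positivity. Each factor $B$ or $H$ changes the parity of $|b\cap V_1|$. This parity is therefore constant on the support of $y$, and opposite on the support of $Hy$. So $y$ and $Hy$ are independent. After conjugation, $\dim M\geq2$ in Lemma \ref{lem:two}.

It remains to check that $D\geq9$. We have just seen that $\dim W^{(2)}=\dim W^{(n-2)}\geq2$. Since $G$ is not a star, it has two disjoint edges, and $P^2\Omega\neq0$. The support of this vector consists of sets with two vertices in each part. At least two hops are needed to bring all four particles into the larger part, which has at least four vertices. Hence the supports of $(1+H)^jP^2\Omega$, $j=0,1,2$, are strictly increasing, and $\dim W^{(4)}\geq3$. So $D\geq1+2+3+2+1$.
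\end{proof}

\begin{rem}
The assumption $n\geq7$ is used only in case (iii).
\end{rem}

\subsection{Adding a longitudinal field}
Let $A'=\sum_{v}Z_v$. In the next statement, paths and cycles are allowed, and so are arbitrary further controls.

\begin{thm}\label{th2}
Let $G$ be a connected graph with $n\geq2$ vertices, and let $\mathfrak l\subset\uu(2^n)$ be a Lie algebra that contains $iA$, $iB$ and $iA'$. Let $W_{\mathfrak l}$ be the $\mathfrak l$-module generated by $\Omega$. Then the restriction of $\mathfrak l$ to $W_{\mathfrak l}$ contains $\su(W_{\mathfrak l})$. In particular, $\mathfrak l\supset\su(2^n)$ if and only if every operator that commutes with $\mathfrak l$ is scalar.
\end{thm}
\begin{proof}
As in Lemma \ref{lem:W}, $W_{\mathfrak l}$ is irreducible. The relation
$[X^aZ^b,A']=2\sum_{v\in a}X^aZ^{b\triangle\{v\}}$ provides a third move. It also changes $|a\cap b|$ by one, so Proposition \ref{prop:sign} extends to it. This move fills any hole with label $1$. A hole with label $0$ next to a particle acquires the label $1$ after one hop. So $b=V$ is reachable, and $\mathfrak l_\CC$ contains $|V\rangle\langle\Omega|$.

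By Lemma \ref{lem:one}, only the symplectic case has to be excluded. In that case, \eqref{eq:sp} holds with $u=|V\rangle$. For $k=1$, it gives $B^\circ=B$ and $A'^\circ=A'$. For $k=3$, it says that the average of $BA'^2$ over $\{\pm1\}^V$ vanishes. But this average is $2|E|$. Finally, if the commutant is trivial, then $W_{\mathfrak l}$ is the whole space.
\end{proof}

\section{The dimension of the vacuum module and barren plateaus}
In this section, a family of polynomials with non-negative coefficients is attached to $G$. The number of independent ones is a lower bound for $D$. Two such bounds are derived, and then combined with Theorem \ref{th1}. A set of vertices is called connected if the subgraph that it induces is connected.

\subsection{A family of polynomials}
We now use the eigenbasis of the $Z_v$. The vector in which the spins of $S\subset V$ are down is identified with the monomial $x_S=\prod_{v\in S}x_v$ of the algebra
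$\mathcal R=\CC[x_v\,|\,v\in V]/(x_v^2)$.
Let $\epsilon(S,S')$ be the number of edges between two disjoint sets. The operator $C=(|E|-B)/2$ multiplies $x_S$ by $c_S=\epsilon(S,V\setminus S)$. The operator $A$ is the sum of the multiplication by $f_1=\sum_vx_v$ and of an operator that lowers the degree by one.

Let $\mathcal E$ be the associative algebra of operators generated by $f_1$ and $C$. Let $\mathcal F\subset\mathcal R$ be the subalgebra of polynomials whose multiplication operator lies in $\mathcal E$.

\begin{lem}\label{lem:D}
If $\mathcal F$ contains $m$ linearly independent homogeneous polynomials of degrees less than $n/2$, then $D\geq m$.
\end{lem}
\begin{proof}
The projection of $\Omega$ on the kernel of $C$ is a non-zero multiple of $1+x_V$, so $1+x_V\in W$. Let $f\in\mathcal F$ be homogeneous of degree $j<n/2$. Write $f=p(f_1,C)\cdot1$, where the non-commutative polynomial $p$ is homogeneous of degree $j$ in its first variable. Then $p(A,C)\cdot1$ equals $f$ plus terms of lower degree, while $p(A,C)\cdot x_V$ has only terms of degree at least $n-j>n/2$. So $f$ is the leading term of the projection of a vector of $W$ on the degrees below $n/2$. Vectors with independent leading terms are independent.
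\end{proof}

\begin{lem}\label{lem:F}
Let $f=\sum f_Sx_S$ and $f'=\sum f'_Sx_S$ lie in $\mathcal F$, and let $j\geq0$. Then $\mathcal F$ contains
\begin{align}
f*f'&=\sum_{S\cap S'=\emptyset}\epsilon(S,S')\,f_Sf'_{S'}\,x_Sx_{S'}\ ,\label{eq:star}\\
\Lambda_j(f)&=\sum_Sf_S\,x_S\Big(\sum_{w\notin S}\epsilon(S,\{w\})\,x_w\Big)^j\ .\label{eq:leaf}
\end{align}
\end{lem}
\begin{proof}
Let $\nu_w$ be the projection on the monomials that contain $x_w$. Put $\ell_S=\sum_{w\notin S}\epsilon(S,\{w\})\nu_w$. Since $c_{S\cup S'}=c_S+c_{S'}-2\epsilon(S,S')$ for disjoint sets, one has
$(\ad C)^j(x_S)=x_S(c_S-2\ell_S)^j$.
Also, $[\nu_w,x_v]=\delta_{vw}x_w$. It follows that $[[C,f],f']=-2f*f'$, and that $e^{-tf_1}\nu_we^{tf_1}=\nu_w+tx_w$. The coefficient of $t^j$ in $e^{-tf_1}(\ad C)^j(f)e^{tf_1}$ is then $(-2)^j\Lambda_j(f)$. It lies in $\mathcal E$, because $f_1$ is nilpotent.
\end{proof}

\begin{defn}\label{def:f}
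For $1\leq g\leq s$, set $f_{g+1}=f_g*f_1$ and $f_{g,s}=\Lambda_{s-g}(f_g)$.
\end{defn}

These elements of $\mathcal F$ have non-negative coefficients. The coefficient of $x_S$ in $f_g$ is positive exactly when $S$ is connected of size $g$. In $f_{g,s}$, it is positive exactly when $|S|=s$ and $S$ has a connected subset of size $g$ that \emph{dominates} it, that is, contains a neighbour of every other vertex of $S$.

\subsection{Lower bounds}
Let the degrees of $G$ be at most $\Delta$, with $\Delta\geq2$. A subtree with $N\geq2$ vertices has an edge whose removal leaves two parts of size at least $(N-1)/\Delta$. Indeed, take a vertex all of whose branches have size at most $N/2$, and cut off its largest branch. We call this a \emph{balanced split}. If $N>k$ and balanced splits are applied to the parts larger than $k$ as long as there are any, then the final parts have sizes between $k/\Delta$ and $k$.

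\begin{prop}\label{prop:all}
For every connected graph with degrees at most $\Delta$, one has $D\geq2^m$ with $m=\lfloor(n/2\Delta^2)^{1/3}\rfloor$.
\end{prop}
\begin{proof}
We may assume $m\geq1$. Balanced splits of a spanning tree, with $k=\Delta m$, give at least $2\Delta m^2$ disjoint connected sets of size at least $m$. Shrink each to a connected set of size $m$. It is then adjacent to at most $\Delta m$ others, so $m$ of these sets are pairwise non-adjacent. Shrink them to connected sets $U_1,\dots,U_m$ with $|U_j|=j$.

For $I\subset\{1,\dots,m\}$, put $S_I=\bigcup_{j\in I}U_j$ and $f_I=\prod_{j\in I}f_j$. The coefficient of $x_{S_{I'}}$ in $f_I$ is positive if and only if $S_{I'}$ can be divided into connected sets with the sizes listed in $I$. This holds for $I'=I$, and otherwise it requires $|I|>|I'|$. So the $2^m$ polynomials $f_I$ are independent. Their degrees are less than $n/2$, and Lemma \ref{lem:D} applies.
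\end{proof}

\begin{thm}\label{th3}
For all $\Delta\geq3$ and $L\geq1$, there are $c>0$ and $n_0$ with the following property. Let $G$ be a connected graph with $n\geq n_0$ vertices and degrees at most $\Delta$. If no path in $G$ consists of $L$ vertices of degree two, then $D\geq e^{cn}$.
\end{thm}
\begin{proof}
We construct a connected set $K$ which is almost a tree, together with many optional vertices attached to it. Each choice of these vertices gives a monomial and a polynomial containing it. Each polynomial will be shown to contain only an exponentially small fraction of the monomials. Let $k\geq4\Delta$ be a large integer, to be fixed in terms of $\Delta$ and $L$. The constants in $O(\cdot)$ depend only on $\Delta$.

\smallskip
\emph{Step 1: the set $K$.} Let $V_0$ be a connected set of size $\lfloor n/5\rfloor$. Let $Y$ be a maximal subset of $V_0$ whose points are at mutual distance at least $2k$ in $G$. Then $|Y|\geq\lfloor n/5\rfloor\Delta^{-2k}$, which is at least $2$ for large $n$. Let $K$ be a connected set containing $Y$ of smallest possible size $N$. The balls of radius $k-1$ around the points of $Y$ are disjoint, and each contains at least $k$ vertices of $K$. So
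\begin{equation}\label{eq:N}
k|Y|\leq N\leq n/5\ .
\end{equation}

By minimality, every vertex of $K\setminus Y$ is a cut vertex of $K$. Hence every spanning tree of $K$ has at most $|Y|$ leaves. Let $\Yh$ consist of $Y$ and of the vertices with at least three neighbours in $K$. Among the latter, one can select a fraction at least $1/(\Delta^2+1)$ whose stars in $K$ are disjoint. These stars extend to a spanning tree, which has at least as many leaves as there are stars. So $|\Yh|\leq(\Delta^2+2)|Y|=O(N/k)$.

A vertex of $K\setminus\Yh$ is a cut vertex with two neighbours in $K$, so both its edges are bridges of $K$. Thus $K$ has only $O(N/k)$ edges that are not bridges, and $K\setminus\Yh$ is a union of $O(N/k)$ paths.

\smallskip
\emph{Step 2: cells and teeth.} A \emph{cell} is a set of five consecutive vertices $v_{-2},\dots,v_2$ of one of these paths, whose centre $v_0$ has degree at least three in $G$. By hypothesis, a path with $t$ vertices contains at least $t/L-5$ centres. For large $k$, there are thus at least $N/2L$ centres. Select a set $\Sigma$ of centres at mutual distance at least $5$ in $G$, with
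\[
|\Sigma|\geq\delta N\ ,\qquad\delta=1/(2L\Delta^5)\ .
\]
From now on, only the cells with centres in $\Sigma$ are considered. For $v\in\Sigma$, choose a neighbour $u(v)\notin K$, called its \emph{tooth}. The cells are disjoint, and the teeth are distinct and pairwise non-adjacent.

All neighbours in $K$ of a tooth $u=u(v_0)$ lie in its own cell. Otherwise $u$ has a neighbour beyond the cell, say on the side of $v_2$. Then $(K\setminus\{v_1,v_2\})\cup\{u\}$ is connected and contains $Y$, against the minimality of $K$.

For $\xi\subset\Sigma$, put $S_\xi=K\cup\{u(v)\,|\,v\in\xi\}$. By \eqref{eq:N}, $|S_\xi|<n/2$.

\smallskip
\emph{Step 3: the polynomials.} Apply balanced splits to a spanning tree of $K$ until all parts have size at most $k$. This gives connected sets $K_t$, indexed by the nodes $t$ of a binary tree. Each child has at least $1/2\Delta$ of the size of its parent. Number the leaves $i=1,\dots,r$ and put $g_i=|K_i|$. Then $k/\Delta\leq g_i\leq k$ and $r\leq\Delta N/k$.

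Let $s=(s_1,\dots,s_r)$ with $g_i\leq s_i\leq2g_i$. Define $\Phi_s\in\mathcal F$ by placing $f_{g_i,s_i}$ at the leaf $i$ and the product $*$ at every other node. It is homogeneous with non-negative coefficients. The coefficient of $x_S$ is positive if and only if $S$ has an \emph{$s$-decomposition}, by which we mean a family of connected sets $U_t$ such that:
\begin{itemize}
\item the set at the root is $S$, and the set at each inner node is the disjoint union of the sets at its two children;
\item for each leaf $i$, the set $U_i$ has size $s_i$ and is dominated by a connected subset $R_i$ of size $g_i$.
\end{itemize}
The set $S_\xi$ has an $s(\xi)$-decomposition for $s_i(\xi)=g_i+|\xi\cap K_i|$, obtained by adding each tooth to the sets $K_t$ that contain its centre. We will prove that, for each $s$ and for a uniformly random $\xi$,
\begin{equation}\label{eq:claim}
\mathbb P\big(S_\xi\text{ has an $s$-decomposition}\big)\leq e^{-N/k}\ .
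\end{equation}

Granting this, choose $\xi_1,\xi_2,\dots$ successively, so that $S_{\xi_j}$ has no $s(\xi_i)$-decomposition for $i<j$. At least $e^{N/k}$ choices can be made. The coefficients of the monomials $x_{S_{\xi_j}}$ in the polynomials $\Phi_{s(\xi_i)}$ form a triangular matrix with positive diagonal. By Lemma \ref{lem:D} and \eqref{eq:N}, one gets $D\geq e^{N/k}\geq e^{|Y|}$, which is the theorem.

\smallskip
\emph{Step 4: the trace of a decomposition on $K$.} Let $(U_t)$ be an $s$-decomposition of $S_\xi$. Put $K'_t=U_t\cap K$ and $m_t=|K'_t|$.

Each $K'_t$ is connected. Indeed, suppose that $U_t$ contains a tooth $u$ and two of its neighbours $v_p,v_q$, with $p<q$. There are at most three vertices between $v_p$ and $v_q$ in the cell, and $\{u,v_p,v_q\}$ separates them from the rest of $S_\xi$. A leaf set $U_i$ disjoint from $U_t$ is connected and has size $s_i\geq4$, so it contains none of them. They all lie in $U_t$, and a path through $u$ can be rerouted inside $K'_t$.

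Each tooth in $U_i$ has a neighbour in $K'_i$, which lies in its own cell. So $s_i/2\leq m_i\leq s_i$. It follows that $|K_t|/2\leq m_t\leq2|K_t|$ for all $t$. Hence each child has at least $1/8\Delta$ of the weight $m_t$ of its parent.

Working up from the leaves, one finds a spanning tree $\Theta$ of $K$ in which all the $K'_t$ are subtrees. It contains all bridges. Let $\partial_i$ be the set of vertices of $K'_i$ with a neighbour in $K\setminus K'_i$. An edge between two different sets $K'_i$ is either one of $r-1$ edges of $\Theta$, or it is not a bridge. So $\sum_i|\partial_i|=O(N/k)$.

The set $(K\setminus K'_i)\cup R_i\cup\partial_i\cup(Y\cap K'_i)$ contains $Y$. It is connected, because $R_i$ is connected and dominates $U_i$, while every component of $K\setminus K'_i$ is adjacent to $\partial_i$. The minimality of $K$ gives $m_i\leq g_i+|\partial_i|+|Y\cap K'_i|$. Since $\sum_im_i=\sum_ig_i=N$, we conclude that
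\begin{equation}\label{eq:l1}
\sum_i|m_i-g_i|=O(N/k)\ .
\end{equation}

\smallskip
\emph{Step 5: proof of \eqref{eq:claim}.} We list the families $(K'_t)$ that can occur, independently of $\xi$. There are $e^{O(N/k)}$ spanning trees $\Theta$, since only $O(N/k)$ edges are not bridges. By \eqref{eq:l1} and $r=O(N/k)$, there are $e^{O(N/k)}$ sequences $(m_i)$.

Given both, the family is built from the root. At each inner node $t$, one cuts from a tree of size $m_t$ a branch of prescribed size $m$, with $m_t/8\Delta\leq m\leq m_t/2$. Distinct branches of such a size $m$ are disjoint, so there are at most $8\Delta$ choices. Altogether, the list has $e^{O(N/k)}$ members.

Fix one of them. Let $q_i$ be the number of cells contained in $K'_i$, and let $\tau_i$ be the number of those with centre in $\xi$. The teeth of these $\tau_i$ cells lie in $U_i$. A cell that is not contained in a single $K'_i$ contains one of the $r-1$ cut edges of $\Theta$, so there are fewer than $r$ such cells. Therefore $\sum_iq_i\geq|\Sigma|-r$, and the integers $s_i-m_i-\tau_i$ are non-negative with sum at most $r$. This leaves at most $4^r$ possible vectors $(\tau_i)$.

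For random $\xi$, the $\tau_i$ are independent binomial variables with parameters $(q_i,1/2)$. So a given vector has probability at most $\prod_i(1+q_i)^{-1/2}$. One has $q_i\leq m_i/5\leq k$, hence $\log(1+q_i)\geq(q_i/k)\log(1+k)$ by concavity. For large $k$, one also has $|\Sigma|-r\geq\delta N/2$. The probability in \eqref{eq:claim} is thus at most
\[
\exp\Big(\big(O(1)-\tfrac{\delta}{4}\log(1+k)\big)\frac Nk\Big)\ .
\]
This is at most $e^{-N/k}$ once $k$ is large enough in terms of $\Delta$ and $L$.
\end{proof}

\subsection{Barren plateaus}
The QAOA circuit of depth $p$ and its loss function are \cite{FGG}
\begin{equation}
U=e^{-i\beta_pA}e^{-i\gamma_pB}\cdots e^{-i\beta_1A}e^{-i\gamma_1B}\ ,\qquad \mathcal L(U)=\langle\Omega|U^\dagger BU|\Omega\rangle\ .
\end{equation}
Let the angles be independent and uniform in $[0,2\pi]$. On a compact group, the convolution powers of a probability measure converge weakly to the Haar measure if its support contains the identity and generates a dense subgroup \cite{KI}. So as $p\to\infty$, the variance of $\mathcal L$ tends to its variance $\Var\mathcal L$ for the Haar measure of the connected group with Lie algebra $\kk$. This is the deep circuit regime of \cite{Rag,Fon,MYAZ}.

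\begin{thm}\label{th4}
Let $G$ be a connected graph with $n\geq7$ vertices which is neither a path nor a cycle. Then
\begin{equation}\label{eq:var}
\dim\g\geq\frac{D(D-1)}2\ ,\qquad\frac{|E|^2}{2D(D+1)}\leq\Var\mathcal L\leq\frac{|E|^2}{D-1}\ .
\end{equation}
Consequently, for $n$ large and with constants $c>0$ that depend only on $\Delta$, respectively on $\Delta$ and $L$:
\begin{itemize}
\item[(i)] if the degrees are at most $\Delta$, then $\dim\g\geq e^{cn^{1/3}}$ and $\Var\mathcal L\leq e^{-cn^{1/3}}$;
\item[(ii)] if moreover no path consists of $L$ vertices of degree two, then $\dim\g\geq e^{cn}$ and $\Var\mathcal L\leq e^{-cn}$.
\end{itemize}
In particular, (ii) holds for all connected $d$-regular graphs with $d\geq3$ fixed.
\end{thm}
\begin{proof}
The bound on $\dim\g$ follows from Theorem \ref{th1}. Let $B^\circ$ be the traceless part of the restriction of $B$ to $W$. In cases (i) and (ii) of that theorem, $U\Omega$ is uniform on the unit sphere of $W$, so
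\[
\Var\mathcal L=\frac{\tr (B^\circ)^2}{D(D+1)}\ .
\]
In case (iii), $U\Omega=(e_1+ie_2)/\sqrt2$ for a uniform real orthonormal pair $e_1,e_2$. On $W$, one has $B=B^\circ=i\beta$ with $\beta$ real antisymmetric. Then $\mathcal L=-(e_1,\beta e_2)$, so
\[
\Var\mathcal L=\frac{\tr (B^\circ)^2}{D(D-1)}\ .
\]
Since $\|B\|=|E|$, one has $\tr(B^\circ)^2\leq D|E|^2$. On $W$, the operator $B$ has the eigenvalue $|E|$, and also a non-positive eigenvalue because $\langle\Omega|B|\Omega\rangle=0$. So $\tr(B^\circ)^2\geq|E|^2/2$. This proves \eqref{eq:var}. Statements (i) and (ii) follow from Proposition \ref{prop:all} and Theorem \ref{th3}.
\end{proof}

\begin{rem}
Statement (ii) also covers the square, triangular, hexagonal, heavy-hexagonal and cubic lattices, on boxes with open or periodic boundaries. By (i), among connected graphs of bounded degree, only paths and cycles have an Ising Lie algebra of polynomial dimension. Some restriction on the degrees is necessary, see Appendix A.
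\end{rem}

\begin{rem}
For graphs with arbitrarily long chains of vertices of degree two, only the bound (i) is proved here. The constant $c$ in (ii) is very small. We do not compute $D$, and we do not describe the other irreducible components of the action of $\g$. So the finer conjecture of \cite{Kazi}, that the largest component has the dimension predicted by the symmetries up to a polynomial factor, is not decided. Nothing is claimed about shallow circuits, for which see \cite{CLMQ}.
\end{rem}

\begin{appendix}
\section{}
Let $\sigma_v$ be the operator that creates a particle at $v$. A direct computation gives
\[
[[H,P],P]=-2\sum_{v\in V}\sigma_v\Big(\sum_{\{v,w\}\in E}\sigma_w\Big)^3\ .
\]
This vanishes exactly for paths and cycles. For the star with three leaves, it equals $-12\,|V\rangle\langle\Omega|$, and one finds $D=4$ and $\kk=\usp(W)$.

For the complete graph, $W$ is the space of symmetric states with an even number of particles. So $D=\lfloor n/2\rfloor+1$, and Theorem \ref{th1} gives $\kk\supset\su(W)$, in agreement with \cite{AYZ}.

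Intermediate growth also occurs. Take a path with $m\geq4$ vertices, replace each vertex by $m$ copies, and replace each edge by a complete bipartite graph. Then $n=m^2$. The invariance under permutations of the copies gives $\dim\g\leq\binom{m+3}{3}^m$. The graph contains an induced path with $m$ vertices, hence pairwise non-adjacent connected sets of sizes $1,\dots,\lfloor\sqrt m\rfloor$. The proof of Proposition \ref{prop:all} then gives $D\geq2^{\lfloor\sqrt m\rfloor}$. By \eqref{eq:var}, $\dim\g$ is neither polynomial nor exponential in $n$.
\end{appendix}

\end{document}
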